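\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\init}{\mathrm{init}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sharp and uniform in time reduction to a closed equation\\ for reaction-diffusion systems of Lotka-Volterra type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
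We consider reaction-diffusion systems for competing variants of a species whose total population is of order $1/\e$. For two variants, Strugarek and Vauchelet proved that the frequency converges in $L^2$, on bounded time intervals, to the solution of a closed equation. We prove that the error is of order $\e$ in the uniform norm, for any number of variants, measurable data and measurable diffusion matrices. This order is optimal. For two variants, we enclose the frequency for all times between solutions of two scalar equations. For bistable fronts on the line, we show that the system has an attracting traveling wave, we compute its speed up to $O(\e^2)$, and we prove that the error remains of order $\e$ for all times once the difference of speeds is compensated. This answers the questions on traveling waves raised by those authors. We apply the results to the spread of \textit{Wolbachia}, and we also find the limit for variants that diffuse differently.
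\end{abstract}

\section{Introduction}

Consider $m\ge2$ variants of one species that share a habitat and compete for its resources. A standard model for their densities $n_i(t,x)$, $t>0$, $x\in\R^d$, is
\begin{equation}\label{syst}
\p_t n_i-\nabla\cdot(A(x)\nabla n_i)=n_i f_i^\e(n_1,\dots,n_m),\qquad 1\le i\le m,
\end{equation}
where $1/\e$ measures the carrying capacity. In applications this system is often replaced by a closed equation for the frequencies $p_i=n_i/\sum_j n_j$,
\begin{equation}\label{lim}
\p_t\bar p-\nabla\cdot(A(x)\nabla\bar p)=r(\bar p).
\end{equation}
For two variants \eqref{lim} is scalar, and it is used to predict whether a variant invades and at what speed. The model of Barton and Turelli \cite{BT} for the bacterium \textit{Wolbachia} is an example. Such predictions concern large times, so one needs to know how large the error is and for how long it stays small.

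The reduction was justified by Strugarek and Vauchelet \cite[Theorem 1]{SV}. For $m=2$ and square integrable data, they prove by compactness that the frequency converges as $\e\to0$, strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$. No rate is given for the frequency. They observe numerically that the fronts of the system are slower than those of \eqref{lim}. They ask whether, and in what sense, the frequency approaches the bistable traveling wave, and how the two speeds compare.

Their theorem has since been adapted to controlled releases \cite{APSV,DHPV} and, by Latrach, Vauchelet and Zaag \cite{LVZ}, to a variable carrying capacity. These are again convergence results on bounded time intervals. Rates are known for other fast reaction limits with regular data, see \cite{KS,DKSTT,Bouton}. For fixed parameters, bistable waves of competitive systems are studied in \cite{Gardner,VVV}, and those of a \textit{Wolbachia} system in \cite{CKM}.

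We prove three results. The first is the optimal estimate $\|p(t)-\bar p(t)\|_{L^\infty}\le C\e e^{Ct}$, with $C$ independent of $A$, $d$ and the initial frequencies. The second is a comparison with scalar equations that holds for all times, although we do not assume that \eqref{syst} has a comparison principle. The third answers the questions of \cite{SV}. In the bistable case the system has a traveling wave of speed $c_\e=c_0+\e c_1+O(\e^2)$, with $c_1$ explicit, and front-like solutions satisfy
\[
\sup_{t\ge0}\ \|p(t,\cdot+c_\e t)-\bar p(t,\cdot+c_0t)\|_{L^\infty(\R)}\le C\e .
\]

The first two proofs add to the frequency a corrector of size $\e$, in the spirit of the perturbed test function method \cite{Evans}. This creates quadratic gradient terms, which are unbounded for rough data. We absorb them pointwise in the dissipation of a local version of the energy of \cite{SV}, and then use the maximum principle. The third proof is a contraction argument modulo translations, built on the scalar theory of \cite{FM,Sattinger}. Its last step adapts the squeezing technique of Chen \cite{Chen}.

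Section \ref{sec:setting} contains the assumptions and the statements, and Section \ref{sec:bio} the application to \textit{Wolbachia}. The proofs occupy Sections \ref{sec:proof} and \ref{sec:waves}. Section \ref{sec:gen} treats transitions between variants and unequal diffusion, and Section \ref{sec:concl} lists what remains open.

\section{Setting of the problem}\label{sec:setting}

\subsection{System and assumptions}

Let $\Sigma=\{p\in\R_+^m:\sum_ip_i=1\}$. As in \cite{SV}, we use the reduced total population and the frequencies
\[
n=\frac1\e-\sum_jn_j,\qquad p=\frac{(n_1,\dots,n_m)}{\sum_jn_j}\in\Sigma .
\]
Their dependence on $\e$ is not displayed.

\begin{assumption}[Diffusion]\label{assA}
The matrix $A$ is measurable, symmetric, bounded and uniformly elliptic.
\end{assumption}

\begin{assumption}[Interaction]\label{assF}
We have $f_i^\e(n_1,\dots,n_m)=F_i(n,p)$ with $F_i\in C^2(\R_+\times\Sigma)$ independent of $\e$. The function $H=-\sum_ip_iF_i$ satisfies $H(0,p)>0$ and $\p_nH\le-B$ for some $B>0$.
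\end{assumption}

For $m=2$ these are the conditions of \cite{SV} on the reaction terms. The equation $H(h(p),p)=0$ defines a positive function $h\in C^2(\Sigma)$. We set
\[
R_i(n,p)=p_i(F_i+H)(n,p),\qquad r_i(p)=R_i(h(p),p)=p_iF_i(h(p),p).
\]
Fix any $K>\max h$. We call a datum $(n^\init,p^\init)$, or a solution, \emph{admissible} if it is measurable with values in $[0,K]\times\Sigma$. Data may depend on $\e$. We always assume $\e\le1/(2K)$. Admissible data then generate global admissible solutions (Lemma \ref{lem:inv}). We denote by $\bar p$ the solution of \eqref{lim} with datum $p^\init$.

When $m=2$ we write $p,R,r$ for $p_1,R_1,r_1$, so that $R=p(1-p)(F_1-F_2)$.

\subsection{Main results}

\begin{theorem}[Optimal rate]\label{thm1}
Under Assumptions \ref{assA} and \ref{assF}, there are $\e_0,C>0$, depending only on $(F_i)$ and $K$, such that for all $\e\le\e_0$, all admissible data and all $t\ge0$,
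\begin{equation}\label{sup}
\|p(t)-\bar p(t)\|_{L^\infty(\R^d)}\le C\e e^{Ct}.
\end{equation}
Suppose moreover that $r(p_*)=0$ and $N:=\|p^\init-p_*\|_{L^2}+\|n^\init-h(p_*)\|_{L^2}<\infty$. Then, with $M=n-h(p)$ and $\Omega_t=(0,t)\times\R^d$,
\begin{align}
\|p(t)-\bar p(t)\|_{L^2(\R^d)}+\|A^{1/2}\nabla(p-\bar p)\|_{L^2(\Omega_t)}&\le CN\e e^{Ct},\label{L2}\\
\e^{-1/2}\|M\|_{L^2(\Omega_t)}+\|A^{1/2}\nabla M\|_{L^2(\Omega_t)}&\le CNe^{Ct}.\label{L2M}
\end{align}
\end{theorem}

\begin{remark}
The order $\e$ in \eqref{sup} cannot be improved. Take $F_1=2(n-1)$ and $F_2=n-1$, so that $h=1$ and $r=0$, and take $n^\init=0$, $p^\init=1/2$. Then $n_1/n_2^2$ is constant, that is, $p/(1-p)^2=2(1-\e n)$. For fixed $t>0$ we have $n(t)\to1$ as $\e\to0$, whence $p(t)-\bar p(t)\sim-\e/6$.
\end{remark}

\begin{remark}
In \cite{SV} the initial frequencies converge weakly, and $p$ is compared with the solution $p^0$ of \eqref{lim} issued from their limit. After Theorem \ref{thm1} this is a question about \eqref{lim} alone. The diffusion semigroup turns weak convergence into pointwise convergence, so Duhamel's formula and Gronwall's lemma give $\bar p\to p^0$ in $L^2_{\rm loc}$. The convergence holds in $L^2(\Omega_t)$ if the data have uniformly small tails in $L^2$. Some such condition is needed for global convergence, as a bump translated to infinity shows.
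\end{remark}

The next result has no restriction on time.

\begin{theorem}[Comparison for all times]\label{thm2}
Let $m=2$. Under Assumptions \ref{assA} and \ref{assF}, there are $\e_0,C>0$, depending only on $(F_i)$ and $K$, with the following property. For $\e\le\e_0$ and any admissible datum, there are solutions $q^\pm$, with values in $[0,1]$, of
\begin{equation}\label{qpm}
\p_tq^\pm-\nabla\cdot(A(x)\nabla q^\pm)=r(q^\pm)\pm C\e\,q^\pm(1-q^\pm)
\end{equation}
such that $|q^\pm(0)-p^\init|\le C\e$, $q^\pm(0)$ equals $0$ (resp.\ $1$) exactly where $p^\init$ does, and on all of $\R_+\times\R^d$
\[
q^--C\e\le p\le q^++C\e,\qquad p^2\le4q^+,\qquad(1-p)^2\le4(1-q^-).
\]
\end{theorem}

Thus extinction for $q^+$, or invasion for $q^-$, implies the same for the system, in any medium. For instance, let $A=I$, $0<r(p)\le r'(0)p$ on $(0,1)$ and $r'(1)<0$. By the spreading results of \cite{AW}, any compactly supported $p^\init\not\equiv0$ invades, with lower and upper speeds between $2\sqrt{r'(0)-C\e}$ and $2\sqrt{r'(0)+C\e}$.

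We now turn to fronts.

\begin{assumption}[Bistability]\label{assB}
We have $m=2$, $d=1$, $A=1$ and $F_i\in C^3$. Moreover $r'(0)<0$, $r'(1)<0$, and for some $\theta\in(0,1)$, $r<0$ on $(0,\theta)$ and $r>0$ on $(\theta,1)$.
\end{assumption}

By \cite{FM} there are a unique speed $c_0$ and a profile $\phi$, unique up to translation, with
\[
\phi''+c_0\phi'+r(\phi)=0,\qquad\phi(-\infty)=1,\quad\phi(+\infty)=0,\quad\phi'<0.
\]
We define
\begin{gather}
\pi(v)=\frac{\int_\R e^{c_0x}\phi'v\,dx}{\int_\R e^{c_0x}\phi'^2\,dx},\qquad a(p)=\frac{\p_nR}{\p_nH}(h(p),p),\notag\\
c_1=\pi\big((2h'+ah'')(\phi)\,\phi'^2-(ah'r)(\phi)\big).\label{c1}
\end{gather}
For $0<\kappa<\min(\theta,1-\theta)$ and $L>0$, let $\cF(\kappa,L)$ be the set of admissible data such that $p^\init\ge\theta+\kappa$ on $(-\infty,-L)$ and $p^\init\le\theta-\kappa$ on $(L,\infty)$.

\begin{theorem}[Uniform in time reduction]\label{thm3}
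Let Assumptions \ref{assF} and \ref{assB} hold.
\begin{itemize}
\item[(i)] For small $\e$, system \eqref{syst} has an admissible traveling wave $(n,p)=(\nu_\e,\phi_\e)(x-c_\e t)$, with limits $(h(1),1)$ at $-\infty$ and $(h(0),0)$ at $+\infty$, such that
\[
\|\phi_\e-\phi\|_{L^\infty}+\|\nu_\e-h(\phi)\|_{L^\infty}=O(\e),\qquad c_\e=c_0+\e c_1+O(\e^2).
\]
\item[(ii)] Given $\kappa$ and $L$, there are $\e_1,C,\gamma>0$ such that for $\e\le\e_1$ and any datum in $\cF(\kappa,L)$, there is $x_\e\in\R$ with, for all $t\ge0$,
\begin{align}
\|(n,p)(t)-(\nu_\e,\phi_\e)(\cdot-c_\e t-x_\e)\|_{L^\infty}&\le Ce^{-\gamma t},\label{expo}\\
\|p(t,\cdot+c_\e t)-\bar p(t,\cdot+c_0t)\|_{L^\infty}&\le C\e.\label{unif}
\end{align}
\item[(iii)] If $c_0\ne0$, then $\e_1$ can be taken independent of $L$. In particular, for small $\e$ the wave in (i) is, up to translation, the only admissible traveling wave with these limits.
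\end{itemize}
\end{theorem}

In the frame of the front, the limits $\e\to0$ and $t\to\infty$ therefore commute. The change of frame is necessary: if $c_1\neq0$, then $\|p(t)-\bar p(t)\|_{L^\infty}\to1$ as $t\to\infty$ for every small $\e$.

\section{Application to a biological example}\label{sec:bio}

\subsection{Presentation of the model}

In the \textit{Wolbachia} model of \cite[Section 3]{SV}, variant $1$ consists of the infected mosquitoes. After rescaling time, space, densities and $\e$, the growth rates are
\[
F_1=(1-s_f)n-\delta,\qquad F_2=(1-s_hp)n-1.
\]
Here $\delta\ge1$ is the ratio of the death rates, $s_f$ is the loss of fecundity, $s_h$ is the strength of cytoplasmic incompatibility, and $0\le s_f<s_h\le1$. In this section only, we write $s=s_h$, $b=s_f+s_h$ and $Q=1-bp+sp^2\in(0,1]$. Assumption \ref{assF} holds, with
\[
h=\frac{1+(\delta-1)p}{Q},\qquad r=\frac{\delta sp(1-p)(p-\theta)}{Q},\qquad a=-\frac{sp(1-p)(p-\theta_0)}{Q},
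\]
where $\theta=(s_f+\delta-1)/(\delta s)\ge\theta_0=s_f/s$.

\subsection{Large population asymptotic}

Theorems \ref{thm1} and \ref{thm2} apply for all values of the parameters. Theorem \ref{thm3} applies in the whole bistable range $0<\theta<1$. We can also prove the slowing down seen in the simulations of \cite{SV}.

\begin{proposition}\label{prop:slow}
Assume $0<\theta<1$ and
\begin{equation}\label{cond}
s-\frac{25}{28}b^2+(\delta-1)\Big(2b-\frac{s(3+5s)^2}{8(5s-2b)}\Big)>0 .
\end{equation}
Then $c_1<0$, so that $c_\e<c_0$ for small $\e$. Condition \eqref{cond} holds for the values $s_f=0.1$, $s_h=0.8$, $\delta=10/9$ of \cite{SV}.
\end{proposition}

\begin{proof}
Let $\cL=\p_x^2+c_0\p_x+r'(\phi)$. Integration by parts gives $\pi(\cL(\chi(\phi)))=0$ for every $\chi\in C^2([0,1])$. Adding this to \eqref{c1}, we get $c_1=\pi(X(\phi)\phi'^2+Y(\phi))$ with
\[
X=2h'+ah''+\chi'',\qquad Y=r'\chi-\chi'r-ah'r.
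\]
Choose $\chi=-a(h-1)-r$. Since $h\ge1$,
\[
Y=(h-1)(a'r-ar')=\delta(h-1)(\theta-\theta_0)\big(sp(1-p)/Q\big)^2\ge0.
\]
Put $l=p/Q$. Then $a=p-(1-s_f)l$ and $r=p((1-s_f)h-\delta)$, while $l'=(1-sp^2)/Q^2$ and $l''=2(b-3sp+s^2p^3)/Q^3$. Hence
\[
\frac{X}{1-s_f}=2h'(l'-1)+l''(h-1)-ph''=\frac{2p}{Q^4}\big(\Pi_1+(\delta-1)\Pi_2\big),
\]
where
\begin{align*}
\Pi_1&=s+2b^2-9bsp+7s^2p^2+2s^2p^3(b-sp),\\
\Pi_2&=2b-3sp-4bsp^2+5s^2p^3+bsp^3(b-sp).
\end{align*}
Drop the terms containing $b-sp\ge0$, use $p^3\ge2p^2-p$ in $\Pi_2$, and minimize the two remaining quadratics over $\R$. This bounds $\Pi_1+(\delta-1)\Pi_2$ from below by the left hand side of \eqref{cond}. So $X>0$ on $(0,1)$, and $c_1<0$ because $\phi'<0$. For the stated values, the left hand side of \eqref{cond} exceeds $0.076-0.048$.
\end{proof}

\section{Proof of convergence}\label{sec:proof}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. The constants, including those in $O(\cdot)$, and the smallness of $\e$ depend only on $(F_i)$ and $K$. We write
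\[
\cP=\p_t-\nabla\cdot(A\nabla\,\cdot\,),\qquad\Gamma(v,w)=\nabla v\cdot A\nabla w,\qquad\Gamma(v)=\Gamma(v,v),
\]
and $\Gamma(v)=\sum_i\Gamma(v_i)$ if $v$ is a vector.

We use the standard linear theory \cite{Aronson,LSU}. The semigroup $S_t$ associated with $\cP$ has a positive kernel with two-sided Gaussian bounds, and it preserves constants and integrals. Solutions are bounded weak solutions in $C_tL^2_{\rm loc}\cap L^2_tH^1_{\rm loc}$. In this class, if $\cP v\le f$ in distributions and $f$ is bounded, then
\begin{equation}\label{mp}
v(t)\le S_tv(0)+\int_0^tS_{t-s}f(s)\,ds.
\end{equation}
If $\cP v$ is bounded and $G$ is $C^2$, then $\cP G(v)=\sum_i\p_iG\,\cP v_i-\sum_{i,j}\p_{ij}G\,\Gamma(v_i,v_j)$ in distributions. All quantities below are $C^2$ functions of the densities and of $\bar p$, so this rule justifies the computations.

\subsection{Estimates}

Let $u_i=\e n_i$ and $\rho=\sum_iu_i=1-\e n$, so that $\cP u_i=u_iF_i(n,p)$.

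\begin{lemma}\label{lem:inv}
An admissible datum generates a unique global admissible solution. Likewise $\bar p$ is global with values in $\Sigma$.
\end{lemma}

\begin{proof}
Admissibility means that $u$ lies in the polytope $\cK=\{u\in\R_+^m:1-\e K\le\rho\le1\}$. The field $f=(u_iF_i)_i$ is Lipschitz on $\cK$. On each face it is tangent or points inward, because $\sum_if_i=-\rho H$ and $H(0,p)>0>H(K,p)$. Hence $u\mapsto u+f(u)/\Lambda$ maps $\cK$ into itself for large $\Lambda=\Lambda(\e)$. The equation can be written
\[
u(t)=e^{-\Lambda t}S_tu(0)+\int_0^t\Lambda e^{-\Lambda(t-s)}S_{t-s}\big(u+f(u)/\Lambda\big)(s)\,ds .
\]
The right hand side is an average of points of $\cK$, so Picard iteration stays in $\cK$ and converges. The same argument applies to $r$ on $\Sigma$.
\end{proof}

In particular $1/2\le\rho\le1$ and $M=n-h(p)$ is bounded. From $\cP\rho=-\rho H$ and $u=\rho p$ we get
\begin{equation}\label{np}
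\e\cP n=\rho H(n,p),\qquad\cP p_i=R_i(n,p)-\frac{2\e}{\rho}\Gamma(n,p_i).
\end{equation}
Fix a zero $p_*$ of $r$; for \eqref{sup} any vertex of $\Sigma$ will do. Set
\[
D=\Gamma(p)+\Gamma(M)+BM^2/\e .
\]

\begin{lemma}\label{lem:E}
There is $\Lambda\ge1$ such that, for small $\e$, the function $E=M^2+\Lambda|p-p_*|^2$ satisfies $\cP E+D\le CE$.
\end{lemma}

\begin{proof}
Let $E_1=M^2+|p-p_*|^2$. We have $|R|\le C\sqrt{E_1}$ and $\Gamma(n)\le C(\Gamma(p)+\Gamma(M))$. So \eqref{np} gives
\begin{equation}\label{pM}
\cP p=R+O\big(\e\Gamma(p)+\e\Gamma(M)\big),\qquad
\cP M=\frac{\rho H}{\e}+O\big(\sqrt{E_1}+\Gamma(p)+\e\Gamma(M)\big).
\end{equation}
Assumption \ref{assF} yields $MH\le-BM^2$. Therefore, for small $\e$,
\begin{align}
\cP(M^2)&\le-BM^2/\e-\tfrac32\Gamma(M)+C'\big(E_1+\Gamma(p)\big),\label{M2}\\
\cP|p-p_*|^2&\le-\Gamma(p)+C\e\Gamma(M)+CE_1.\notag
\end{align}
Take $\Lambda=C'+1$, then $\e$ such that $C\Lambda\e\le1/2$.
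\end{proof}

The next lemma replaces $n$ by $h(p)$ in any reaction term, with an error controlled by Lemma \ref{lem:E}.

\begin{lemma}\label{lem:corr}
For $g\in C^2([0,K]\times\Sigma)$ there is a $C^2$ function $\Psi_g(M,p)$, independent of $\e$, with $\Psi_g(0,p)=0$ and
\[
\big|g(n,p)+\e\cP\big(\Psi_g(M,p)\big)-g(h(p),p)\big|\le C_g\,\e\,(\sqrt E+D).
\]
\end{lemma}

\begin{proof}
Let $a_g(p)=(\p_ng/\p_nH)(h(p),p)$. By Taylor's formula,
\begin{equation}\label{taylor}
g(n,p)=g(h(p),p)+a_g(p)H(n,p)+O(M^2).
\end{equation}
The natural choice $-Ma_g(p)$ is only $C^1$, so we regularize it at scale $M$, as in the usual lifting of traces. Extend $a_g$ to a $C^1$ function on $\R^m$, take $\zeta\in C_c^\infty(\R^m)$ of integral $1$, and set
\[
\Psi_g(M,p)=-M\int a_g(p+My)\zeta(y)\,dy .
\]
Integration by parts gives
\[
\p_M\Psi_g=-\int a_g(p+My)\big(\zeta-\nabla\cdot(y\zeta)\big)\,dy,\qquad\nabla_p\Psi_g=\int a_g(p+My)\nabla\zeta\,dy .
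\]
Both are $C^1$. Thus $\Psi_g$ is $C^2$ and $\p_M\Psi_g=-a_g(p)+O(|M|)$. By the chain rule and \eqref{pM},
\[
\e\cP\Psi_g=\rho H\,\p_M\Psi_g+O\big(\e(\sqrt E+D)\big)=-a_gH+O\big(M^2+\e(\sqrt E+D)\big).
\]
Add \eqref{taylor} and use $M^2\le\e D/B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\paragraph{Step 1: Pointwise estimate.}
Let $\omega(t)=(S_tE(0))^{1/2}$, so that $\omega\le C$. Lemma \ref{lem:E} gives $\sqrt{E(t)}\le e^{Ct}\omega(t)$. Jensen's inequality gives $S_{t-s}\omega(s)\le\omega(t)$ for $s\le t$.

Put $w_i=p_i+\e\Psi_{R_i}(M,p)$. By \eqref{pM} and Lemma \ref{lem:corr},
\begin{equation}\label{w}
|w-p|\le C\e\sqrt E,\qquad\Gamma(w-p)\le C\e^2D,\qquad|\cP w-r(p)|\le C_1\e(\sqrt E+D).
\end{equation}
Adding $C_1\e E$ cancels the term in $D$. Indeed, since $E\le C\sqrt E$, Lemma \ref{lem:E} gives
\[
\cP(\pm w_i+C_1\e E)\le\pm r_i(p)+C\e\sqrt E .
\]
We apply \eqref{mp} with both signs and subtract Duhamel's formula for $\bar p$. This yields
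\[
|p-\bar p|(t)\le C\e e^{Ct}\omega(t)+C\int_0^tS_{t-s}|p-\bar p|(s)\,ds .
\]
Iterating this inequality and using $S_{t-s}\omega(s)\le\omega(t)$, we obtain
\begin{equation}\label{point}
|p-\bar p|(t,x)\le C\e e^{Ct}\omega(t,x).
\end{equation}
This proves \eqref{sup}.

\paragraph{Step 2: Integral estimates.}
If $N<\infty$, then $\|\omega(t)\|_{L^2}^2=\|E(0)\|_{L^1}\le CN^2$. So \eqref{point} bounds the first term of \eqref{L2}. Integrating the inequality of Lemma \ref{lem:E} gives
\begin{equation}\label{intD}
\int_{\Omega_t}D\le CN^2e^{Ct},
\end{equation}
which contains \eqref{L2M}. To justify the integration, test against $\chi(x/k)^2$ with a cutoff $\chi$ and let $k\to\infty$. The cross term is absorbed by Young's inequality, because $\Gamma(E)\le CED$ and $E\in L^1(\Omega_t)$.

Finally, let $v=w-\bar p$. By \eqref{w} and \eqref{point}, $|v|\le C\e e^{Ct}\omega$ and $|\cP v|\le C\e(e^{Ct}\omega+D)$. As $\omega$ is bounded,
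\[
\cP|v|^2+2\Gamma(v)\le C\e^2e^{Ct}(\omega^2+D).
\]
The same integration and \eqref{intD} give $\int_{\Omega_t}\Gamma(v)\le CN^2\e^2e^{Ct}$. With the bound on $\Gamma(w-p)$ in \eqref{w}, this proves \eqref{L2}. \qed

\subsection{Proof of Theorem \ref{thm2}}

To preserve the states $0$ and $1$, we correct $z=\log(p/(1-p))$ instead of $p$. The cases $p^\init\equiv0$ and $p^\init\equiv1$ are trivial. Otherwise $u_i(t)\ge e^{-Ct}S_tu_i(0)>0$, so $z$ is locally bounded for $t>0$. Note that $\Gamma(p)\le\Gamma(z)$.

\paragraph{Step 1: The equation for $z$.}
Let $\tau(y)=\tanh(y/2)$ and $\cQ y=\cP y+\tau(y)\Gamma(y)$. By the chain rule,
\begin{equation}\label{logit}
w=(1+e^{-y})^{-1}\quad\Longrightarrow\quad\cP w=w(1-w)\,\cQ y .
\end{equation}
Put $g=F_1-F_2$ and $\bar g(p)=g(h(p),p)$, so that $r=p(1-p)\bar g$. Then \eqref{np} gives
\[
\cQ z=g(n,p)+O\big(\e\Gamma(z)+\e\Gamma(M)\big).
\]
The linearization of $\cQ$ at $z$ is $\cQ'\Theta=\cP\Theta+2\tau(z)\Gamma(z,\Theta)+\tau'(z)\Theta\Gamma(z)$. Let $D_M=\Gamma(M)+BM^2/\e$. Lemma \ref{lem:corr}, \eqref{M2} and Young's inequality give
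\begin{align}
|\cQ z+\e\cQ'\Psi_g-\bar g(p)|&\le C_1\e\big(1+\Gamma(z)+D_M\big),\label{a}\\
\cQ'(M^2)&\le-D_M+C_2\big(1+\Gamma(z)\big).\label{b}
\end{align}
To absorb $\Gamma(z)$ we use $\ell(z)=3+2\log\cosh(z/2)$. Since $\ell'=\tau$, $\tau'=(1-\tau^2)/2$ and $\ell\ge3$,
\begin{equation}\label{c}
\cQ'(\ell(z))=\tau\cQ z+\big(\tau^2+\tau'(\ell-1)\big)\Gamma(z)\ge\Gamma(z)-C-C\e\big(\Gamma(z)+\Gamma(M)\big).
\end{equation}

\paragraph{Step 2: Sub- and supersolutions.}
Let $K_1=C_1+1$, $K_2=C_1+K_1C_2+1$, and
\[
y^\pm=z+\e\Theta^\pm,\qquad\Theta^\pm=\Psi_g(M,p)\pm\big(K_1M^2-K_2\ell(z)\big).
\]
We have $|\Theta^\pm|\le C(1+|z|)$ and $\Gamma(\Theta^\pm)\le C(\Gamma(z)+\Gamma(M))$. For small $\e$, every point between $z$ and $y^\pm$ has modulus at least $|z|/2-1$. As $\tau'$ and $\tau''$ decay exponentially, it follows that, uniformly in $z$,
\begin{equation}\label{tau}
\tau(y^\pm)=\tau(z)+\e\tau'(z)\Theta^\pm+O(\e^2)=\tau(z)+O(\e).
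\end{equation}
Hence $\cQ y^\pm=\cQ z+\e\cQ'\Theta^\pm+O(\e^2)(\Gamma(z)+\Gamma(M))$. By \eqref{a}--\eqref{c}, for small $\e$,
\[
\pm\big(\cQ y^\pm-\bar g(p)\big)\le C\e-(\e-C\e^2)\big(\Gamma(z)+D_M\big)\le C\e .
\]
Let $w^\pm=(1+e^{-y^\pm})^{-1}=(1+\tau(y^\pm))/2$. By \eqref{tau}, $|w^\pm-p|\le C\e$, so we may replace $\bar g(p)$ by $\bar g(w^\pm)$ above. By \eqref{logit}, $w^+$ is a subsolution of \eqref{qpm} with the sign $+$, and $w^-$ is a supersolution of \eqref{qpm} with the sign $-$.

\paragraph{Step 3: Conclusion.}
As functions of $(n,p)$, the $w^\pm$ extend continuously to $[0,K]\times[0,1]$. They equal $0$ or $1$ exactly where $p$ does. So they have initial traces in $L^2_{\rm loc}$, which we take as data for $q^\pm$. The scalar comparison principle, applied from a time $s>0$, gives
\[
(w^+-q^+)_+(t)\le e^{C(t-s)}S_{t-s}(w^+-q^+)_+(s).
\]
Letting $s\to0$ we get $w^+\le q^+$. Likewise $w^-\ge q^-$.

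Finally, $|y^\pm-z|\le1+|z|$ for small $\e$, so $y^\pm\ge2\min(z,0)-1$. Since $p\le\min(e^z,1)$, this gives $w^\pm\ge p^2/(1+e)\ge p^2/4$. Symmetrically, $1-w^\pm\ge(1-p)^2/4$. \qed

\section{Convergence of fronts}\label{sec:waves}

In this section we prove Theorem \ref{thm3}. Here $\|\cdot\|$ is the uniform norm in $x$, and $r$ is extended to a compactly supported $C^2$ function on $\R$.

\subsection{Known results on scalar equations}

We use the following facts about \eqref{lim} and $\cL=\p_x^2+c_0\p_x+r'(\phi)$.

\begin{itemize}
\item[(F1)] \cite{Sattinger}, \cite[Section 5.4]{Henry}. There are $C,\gamma_0>0$ with $\|e^{t\cL}v-\pi(v)\phi'\|\le Ce^{-\gamma_0t}\|v\|$ for $v\in L^\infty$. The weight $e^{c_0x}\phi'$ and its first two derivatives decay exponentially, and $\pi(\cL v)=0$ for $v\in C_b^2$.
\item[(F2)] \cite[Lemma 4.1 and its proof]{FM}. Given $\kappa$, there are $C_0,\gamma_1>0$ with the following property. If $\bar p(0)\le\phi(\cdot-\xi)+\delta$ and $0<\delta\le\theta-\kappa$, then
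\[
\bar p(t)\le\phi(\cdot-\xi-c_0t-C_0\delta)+\delta e^{-\gamma_1t}.
\]
If $\bar p(0)\ge\phi(\cdot-\xi)-\delta$ and $0<\delta\le1-\theta-\kappa$, then $\bar p(t)\ge\phi(\cdot-\xi-c_0t+C_0\delta)-\delta e^{-\gamma_1t}$.
\item[(F3)] \cite[Theorem 3.1]{BH}. A solution defined for all $t\in\R$ and lying between two translates of $\phi(x-c_0t)$ is itself such a translate.
\item[(F4)] \cite[Theorem 3.2]{FM}. If $c_0>0$, there is $L_0=L_0(\kappa)$ such that the solution with datum $(\theta+\kappa)\mathbf 1_{[0,L_0]}$ tends to $1$ uniformly on $|x|\le ct$, for every $c<c_0$.
\end{itemize}

We also use two standard properties of the heat operator. The first follows from Duhamel's formula and the second from the maximum principle.

\begin{itemize}
\item[(H1)] If $|v|+|\cP v|\le1$ on $[0,T]\times\R$, then $|v(t-s,y)-v(t,x)|\le C_T(|y-x|+\sqrt s)/\sqrt t$ for $0\le s\le t\le T$, and $\|v(t)\|_{C^{3/2}}\le C_T$ for $1\le t\le T$.
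\item[(H2)] If $|\e\cP\mu+b\mu|\le j$, with $\mu,b,j$ bounded and $b\ge B/2$, then
\[
|\mu(t)|\le e^{-Bt/(2\e)}\|\mu(0)\|+\frac1\e\int_0^te^{-Bs/(2\e)}S_sj(t-s)\,ds .
\]
\end{itemize}

\subsection{Estimates}

We now write $u=\e n_1=\rho p$ and use the unknown $U=(u,n)$. It takes values in the convex set $\cK_\e=\{0\le n\le K,\ 0\le u\le1-\e n\}$ and solves
\[
\cP u=f_\e(U):=uF_1(n,u/\rho),\qquad\e\cP n=g_\e(U):=\rho H(n,u/\rho).
\]
The functions $(f_\e-f_0)/\e$ and $(g_\e-g_0)/\e$ are bounded in $C^1(\cK_\e)$. In particular $\p_ng_\e\le-B/2$ for small $\e$.

\begin{lemma}\label{lem:Z}
Let $Z=(n-h(u))/\e$. There are functions $b\ge B$, $j_1$, $j_2$, $j_3$ of $U$, bounded and Lipschitz uniformly in $\e$, such that
\begin{equation}\label{Z}
\cP u=r(u)+\e(j_1Z+j_2),\qquad\e\cP Z+bZ=j_3+h''(u)u_x^2 .
\end{equation}
Every admissible solution satisfies $|Z|+|\cP n|\le C$ for $t\ge1$, and $\|U(t)\|_{C^{3/2}}\le C$ for $t\ge2$.
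\end{lemma}

\begin{proof}
Taylor's formula with integral remainder gives $f_0=r(u)+j_1(n-h(u))$ and $g_0=-b(n-h(u))$. Then \eqref{Z} holds with $j_2=(f_\e-f_0)/\e$ and $j_3=(g_\e-g_0)/\e-h'(u)f_\e$. By (H1), $u_x$ is bounded for $t\ge1/2$. Applying (H2) from time $1/2$ gives $|Z|\le C\e^{-1}e^{-B/(4\e)}+C\le C$ for $t\ge1$. Hence $\cP n=-bZ+O(1)$ is bounded for $t\ge1$, and (H1) gives the last bound.
\end{proof}

Let $\Phi=(\phi,h(\phi))$. For a datum $U$, let $\cT_tU$ be the solution at time $t$, evaluated at $x+c_0t$. This semigroup commutes with translations.

\begin{lemma}\label{lem:lin}
For $t\le T$ and admissible data $U,\tilde U$,
\begin{equation}\label{lip}
\|\cT_tU-\cT_t\tilde U\|\le C_T\|U-\tilde U\|,\qquad\|\cT_tU-\Phi\|\le C_T(\|U-\Phi\|+\e).
\end{equation}
If moreover $\|U-\Phi\|\le3\eta$ and $\|\tilde U-\Phi\|\le3\eta$, and $v_0$ is the first component of $U-\tilde U$, then
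\begin{equation}\label{lin}
\big\|\cT_TU-\cT_T\tilde U-(1,h'(\phi))\,e^{T\cL}v_0\big\|\le C_T(\eta+\sqrt\e)\,\|U-\tilde U\|.
\end{equation}
\end{lemma}

\begin{proof}
We work in the fixed frame, and constants may depend on $T$. The difference $(v,\mu)$ of two solutions satisfies $|\cP v|\le C(|v|+|\mu|)$ and $|\e\cP\mu+\tilde b\mu|\le C|v|$ with $\tilde b\ge B/2$. By (H2), $\|\mu(t)\|\le\|\mu(0)\|+C\sup_{s\le t}\|v(s)\|$. Gronwall's lemma then gives the first bound in \eqref{lip}. Both $\Phi(x-c_0t)$ and any solution satisfy $\cP u=f_0+O(\e)$ and $\e\cP n=g_0+O(\e)$. The same argument with these source terms gives the second bound.

For \eqref{lin}, divide $(v,\mu)$ by $\|U-\tilde U\|$, so that $v$, $\mu$ and $\cP v$ are bounded. By \eqref{lip}, both solutions stay within $C(\eta+\e)$ of $\Phi(x-c_0t)$. With all coefficients evaluated at this wave, and $k=h'(\phi)$, we get
\[
\cP v=\p_uf_0\,v+\p_nf_0\,\mu+O(\eta+\e),\qquad\e\cP\mu=\p_ng_0\,(\mu-kv)+O(\eta+\e).
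\]
Fix $(t,x)$ and apply (H2) to $\mu$ minus the constant $(kv)(t,x)$. By (H1),
\[
|(kv)(t-s,y)-(kv)(t,x)|\le C(|y-x|+\sqrt s)/\sqrt t .
\]
Therefore
\[
|\mu-kv|(t,x)\le Ce^{-Bt/(2\e)}+C(\eta+\e)+\frac C\e\int_0^te^{-Bs/(2\e)}\sqrt{s/t}\,ds\le C\big(\eta+\sqrt{\e/t}\big).
\]
Since $\p_uf_0+k\,\p_nf_0=r'(\phi)$, we deduce $\cP v=r'(\phi)v+O(\eta+\sqrt{\e/t})$. The error is integrable in time, and Duhamel's formula gives \eqref{lin}.
\end{proof}

\begin{proposition}\label{prop:contr}
There are $T\ge2$, $\eta\in(0,1/4)$ and $C$ such that the following holds for small $\e$. If $U,\tilde U$ are admissible and within $3\eta$ of $\Phi$, there is $s\in\R$ with $|s|\le C\|U-\tilde U\|$ and
\[
\|\cT_TU-(\cT_T\tilde U)(\cdot+s)\|\le\tfrac12\|U-\tilde U\|.
\]
\end{proposition}

\begin{proof}
Take $s=\pi(v_0)$. By (F1) we can fix $T$ such that $\|(1,h'(\phi))e^{T\cL}v_0-s\Phi'\|\le\|v_0\|/4$. Let $W=\cT_T\tilde U$. By Lemma \ref{lem:Z}, $W-\Phi$ is bounded in $C^{3/2}$. Interpolation and \eqref{lip} give $\|W'-\Phi'\|\le C_T(\eta+\e)^{1/3}$. Hence
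\[
\|W(\cdot+s)-W-s\Phi'\|\le|s|\,\|W'-\Phi'\|+Cs^2\le C_T(\eta+\e)^{1/3}\|U-\tilde U\|.
\]
Combine these two estimates with \eqref{lin}, and take $\eta$ and $\e$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The proof has five steps. We construct the wave and expand its speed. We then prove \eqref{expo} and deduce \eqref{unif}. Finally we remove the dependence of $\e_1$ on $L$. The numbers $T$ and $\eta$ are those of Proposition \ref{prop:contr}.

\paragraph{Step 1: Existence of the wave.}
Set $\dist(U,\tilde U)=\inf_s\|U-\tilde U(\cdot+s)\|$. Let $\cB$ be the set of uniformly continuous admissible $U$ with $\dist(U,\Phi)\le\eta$. Between elements of $\cB\cup\{\Phi\}$ the infimum is attained, because the lower limit of the norm as $|s|\to\infty$ is at least $1-2\eta>2\eta$. So $\dist$ is a metric on $\cB$ modulo translations. It is complete: from a Cauchy sequence, extract a subsequence with summable increments and translate its terms one after another.

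By Proposition \ref{prop:contr}, $\cT_T$ contracts $\dist$ on $\cB$ by a factor $1/2$. The datum $\hat\Phi=((1-\e h(\phi))\phi,h(\phi))$ belongs to $\cB$, and both $\hat\Phi$ and $\cT_T\hat\Phi$ are within $C\e$ of $\Phi$, by \eqref{lip}. Thus
\[
\dist(\cT_TU,\Phi)\le\tfrac12\dist(U,\Phi)+C\e,\qquad U\in\cB .
\]
For small $\e$, the map $\cT_T$ therefore preserves $\cB$ and has a unique fixed point $\Phi_\e$ modulo translations. We may choose it with $\|\Phi_\e-\Phi\|\le C\e$.

For $t\le T$, \eqref{lip} gives $\|\cT_t\Phi_\e-\Phi\|\le C\e$. So $\cT_t\Phi_\e$ belongs to $\cB$, and it is also a fixed point modulo translations. Hence $\cT_t\Phi_\e=\Phi_\e(\cdot-s(t))$, where $s(t)$ is unique because $\Phi_\e$ is not periodic. Since $\|\phi(\cdot-s(t))-\phi\|\le C\e$, we have $|s(t)|\le C\e$. The function $s$ is additive and bounded on $[0,T]$, hence linear. We write $s(t)=(c_\e-c_0)t$. We have found a traveling wave $\Phi_\e=((1-\e\nu_\e)\phi_\e,\nu_\e)$ of speed $c_\e=c_0+O(\e)$.

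Its first component solves $u''+c_\e u'+F_1u=0$. Since $F_1(h(0),0)=r'(0)$, we have $F_1\le r'(0)/2<0$ near $+\infty$. As $u$ is bounded, the maximum principle gives $u(+\infty)=0$. Any limit of translates of $\nu_\e$ towards $+\infty$ takes values in $[0,K]$ and solves $\e(\nu''+c_\e\nu')+(1-\e\nu)H(\nu,0)=0$. By the maximum principle it equals $h(0)$. At $-\infty$ we argue in the same way with $n_2$, using $F_2(h(1),1)=r'(1)<0$.

\paragraph{Step 2: Expansion of the speed.}
By Lemma \ref{lem:Z}, $\nu_\e'$, $\nu_\e''$ and $\phi_\e'$ are bounded, and $\nu_\e-h(\phi_\e)=O(\e)$. From \eqref{np} and \eqref{taylor} with $g=R$ we obtain
\[
\phi_\e''+c_\e\phi_\e'+r(\phi_\e)=\e\big(2\nu_\e'\phi_\e'+a(\phi_\e)(\nu_\e''+c_\e\nu_\e')\big)+O(\e^2).
\]
Let $\zeta=\phi_\e-\phi$. Both $\zeta$ and $\zeta''+c_0\zeta'$ are $O(\e)$, hence so is $\zeta'$. Therefore
\[
\cL\zeta+(c_\e-c_0)\phi'=\e\big(2\nu_\e'\phi'+a(\phi)(\nu_\e''+c_0\nu_\e')\big)+O(\e^2).
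\]
Apply $\pi$. The left hand side gives $c_\e-c_0$. On the right, integration by parts shows that replacing $\nu_\e$ by $\nu_0=h(\phi)$ costs $O(\e^2)$, since $a$ is $C^2$. As $\nu_0''+c_0\nu_0'=h''(\phi)\phi'^2-(h'r)(\phi)$, we find \eqref{c1}. This proves (i).

\paragraph{Step 3: Convergence to the wave.}
Data in $\cF(\kappa,L)$ satisfy, with $C$ independent of $L$,
\begin{equation}\label{trap}
\phi(\cdot+L+C)-(1-\theta-\kappa)\le p^\init\le\phi(\cdot-L-C)+\theta-\kappa .
\end{equation}
We claim that $\inf_s\|\bar p(t)-\phi(\cdot+s)\|\to0$ as $t\to\infty$, uniformly over these data. Take any sequence $\bar p_j$ of such solutions and any $t_j\to\infty$. A subsequence of $\bar p_j(t+t_j,x+c_0t_j)$ converges locally uniformly to a solution defined for all $t\in\R$. By \eqref{trap}, (F2) and (F3), the limit is a translate of the wave. By (F2) again, the convergence at $t=0$ is uniform in $x$. This proves the claim.

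By Theorem \ref{thm1} and the bound on $Z$, there is thus $T_0=T_0(\kappa,L)\ge2$ such that $\cT_{T_0}U\in\cB$ for all $U\in\cF(\kappa,L)$ and small $\e$. Applying Proposition \ref{prop:contr} repeatedly, after translation, we find numbers $y_k$ with
\[
\|\cT_{T_0+kT}U-\Phi_\e(\cdot-y_k)\|\le2^{1-k}\eta,\qquad|y_{k+1}-y_k-(c_\e-c_0)T|\le C2^{-k}.
\]
Hence $y_k-(c_\e-c_0)(T_0+kT)=x_\e+O(2^{-k})$ for some $x_\e$. Using \eqref{lip} at intermediate times, we get \eqref{expo} with $\gamma=(\log2)/T$.

\paragraph{Step 4: The uniform estimate.}
By translation assume $x_\e=0$. For $t\le1$, \eqref{unif} follows from \eqref{sup} and $\|\bar p_x(t)\|\le Ct^{-1/2}$. Let now $t\ge1$, and mark with a star the quantities attached to the wave $\Phi_\e(x-c_\e t)$.

By \eqref{expo} and (H1), $(u-u_*)_x=O(e^{-\gamma t})$. Since $h''$ is Lipschitz and $Z_*$ is bounded, \eqref{Z} gives
\[
\e\cP(Z-Z_*)+b(U)(Z-Z_*)=O(e^{-\gamma t}).
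\]
By (H2), $Z-Z_*=O(e^{-\gamma t})$. The first equation in \eqref{Z} then yields
\[
\cP(u-u_*)=r(u)-r(u_*)+O(\e e^{-\gamma t}).
\]
Set $v(t,x)=(u-u_*)(t,x+c_\e t)$ and $q=\phi+v$. In this frame $u_*=\phi+O(\e)$. So $q=p(t,\cdot+c_\e t)+O(\e)$ and
\[
r(u_*+v)-r(u_*)=r(\phi+v)-r(\phi)+O(\e|v|).
\]
Also $(c_\e-c_0)v_x=O(\e e^{-\gamma t})$. Consequently $q$ solves the limit equation with a defect that is integrable in time:
\[
q_t-q_{xx}-c_0q_x-r(q)=O(\e e^{-\gamma t}).
\]
The difference $w=\bar p(t,\cdot+c_0t)-q$ satisfies $\|w(1)\|\le C\e$ and
\[
|w_t-\cL w|\le C(e^{-\gamma t}+|w|)|w|+C\e e^{-\gamma t}.
\]
The semigroup $e^{t\cL}$ is bounded by (F1), so
\[
\|w(t)\|\le C\e+C\int_1^t\big(e^{-\gamma s}+\|w(s)\|\big)\|w(s)\|\,ds .
\]
Let $t_\e=\gamma^{-1}\log(1/\e)$. As long as $\|w\|\le\sqrt\e$ and $t\le t_\e$, Gronwall's lemma gives $\|w\|\le C\e e^{C\sqrt\e\,t_\e}\le C'\e$. For small $\e$, this bound therefore holds on all of $[1,t_\e]$.

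For $t\ge t_\e$ we have $\|q(t)-\phi\|\le C\e$. In particular $\|\bar p(t_\e,\cdot+c_0t_\e)-\phi\|\le C\e$, and by (F2) this persists at all later times, with a larger $C$. So $\|w(t)\|\le C\e$ for all $t\ge1$. This proves (ii).

\paragraph{Step 5: Data of arbitrary width.}
Exchanging the variants and changing $x$ into $-x$ if needed, we assume $c_0>0$. In this step, constants and the smallness of $\e$ depend on $\kappa$ but not on $L$. Fix $L_1>0$ with $\phi(-L_1)>\theta+\kappa$ and $\phi(L_1)<\theta-\kappa$, and let $I(\xi)=[\xi-L_1-L_0,\xi-L_1]$. Given $\delta>0$, we call $\xi$ an \emph{upper position} at time $t$ if $p(t)\le\phi(\cdot-\xi)+\delta$, and a \emph{lower position} if $p(t)\ge\phi(\cdot-\xi)-\delta$.

We claim that for $T_1$ large, then $\delta$ small, then $\e$ small, the following holds for every admissible solution and every $t\ge2$.
\begin{itemize}
\item[(a)] If $\xi$ is an upper position at time $t$, then $\xi+c_0T_1+C_0\delta$ is one at time $t+T_1$. If $\xi$ is a lower position at time $t$, then $\xi+c_0T_1-C_0\delta$ is one at time $t+T_1$.
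\item[(b)] If $p(t)\ge\theta+\kappa$ on an interval of length at least $L_0$, then $p(t+T_1)\ge\theta+\kappa$ on this interval enlarged by $\frac34c_0T_1$ on each side.
\item[(c)] If $\xi$ is an upper position at time $t$ and $p(t,x_*)<\theta+\kappa$ for some $x_*\in I(\xi)$, then $\xi+c_0T_1-(C_0+1)\delta$ is an upper position at time $t+T_1$.
\end{itemize}
By Theorem \ref{thm1}, it suffices to prove the conclusions with a margin $\delta/2$ for the solution $\bar p$ of \eqref{lim} with datum $p(t)$. Then (a) follows from (F2). Property (b) follows from (F4), applied to each subinterval of length $L_0$.

For (c), take $\xi=0$. We have $\phi(x_*)-p(t,x_*)\ge\phi(-L_1)-\theta-\kappa>0$, and $p(t)$ is uniformly Lipschitz by Lemma \ref{lem:Z}. So there is a fixed continuous bump $\chi\ge0$, $\chi\not\equiv0$, with $p(t)\le\phi+\delta-\chi(\cdot-x_*)$. The weight defining $\pi$ is negative. We can therefore fix $\Lambda$ such that $v_0=1-\Lambda\chi(\cdot-x_*)$ satisfies $\pi(v_0)\ge C_0+1$ for all $x_*\in I(0)$. If $\delta\Lambda\le1$, then $p(t)\le\phi+\delta v_0$. Comparison, linearization at $\phi$ and (F1) give
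\[
\bar p(T_1,\cdot+c_0T_1)\le\phi+\delta e^{T_1\cL}v_0+C_{T_1}\delta^2\le\phi(\cdot+(C_0+1)\delta)+C\delta e^{-\gamma_0T_1}+C'_{T_1}\delta^2 .
\]
For $T_1$ large and then $\delta$ small, the last two terms add up to at most $\delta/2$. The claim is proved.

We also take $\delta$ so small that $C_0\delta\le c_0T_1/4$, $\phi(-L_1)-\delta\ge\theta+\kappa$ and $\phi(L_1)+\delta\le\theta-\kappa$. If $\xi^-$ and $\xi^+$ are lower and upper positions, then $p\ge\theta+\kappa$ on $(-\infty,\xi^--L_1]$ and $p\le\theta-\kappa$ on $[\xi^++L_1,\infty)$. In particular $\xi^+-\xi^-\ge-2L_1$.

Take now a datum in $\cF(\kappa,L)$. By \eqref{trap}, (F2) and Theorem \ref{thm1}, at some time $T_2\ge2$ independent of $L$ there are positions with $\xi^+-\xi^-\le2L+C$. While the hypothesis of (c) holds for $\xi^+$, each time step reduces this gap by $\delta$, by (a) and (c). So after $O(L+1)$ steps we have $p\ge\theta+\kappa$ on $I(\xi^+)$, and still $\xi^+-\xi^-\le2L+C$.

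From then on we apply (a) and (b) $k$ times, where $k$ is the least integer with $\frac32kc_0T_1\ge2L+C$. The intervals issued from $(-\infty,\xi^--L_1]$ and $I(\xi^+)$ merge, and
\[
p\ge\theta+\kappa\ \text{ for }x\le\xi^+-L_1+\tfrac34kc_0T_1,\qquad
p\le\theta-\kappa\ \text{ for }x\ge\xi^++L_1+\tfrac54kc_0T_1 .
\]
Up to translation, the solution now belongs to $\cF(\kappa,L/3+C_*)$ with $C_*$ independent of $L$. By iteration it reaches $\cF(\kappa,2C_*)$, in a time bounded in terms of $\kappa$ and $L$. So \eqref{expo} holds for $\e$ below a threshold independent of $L$, with $C$ depending on $L$. So does \eqref{unif}, which is trivial for $\e$ above the threshold of (ii) once $C$ is enlarged. Applying \eqref{expo} to the profile of any admissible wave with the same limits gives uniqueness. \qed

\section{Generalization of the results}\label{sec:gen}

Theorem \ref{thm1} allows transitions between variants, such as the imperfect maternal transmission of \cite[Section 5]{SV}. Replace $n_iF_i$ by $(\sum_jn_j)G_i(n,p)$, where $G_i$ is $C^2$ and nonnegative on $\{p_i=0\}$. Assume that $H=-\sum_iG_i$ satisfies the inequalities of Assumption \ref{assF}. Then Lemma \ref{lem:inv} and \eqref{np} hold with $R_i=G_i+p_iH$, and $r=G(h(p),p)$ has a zero in $\Sigma$ by Brouwer's theorem. The proof is unchanged.

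A common diffusion operator, on the other hand, is essential to \eqref{lim}. Without it there is still a closed equation, but it is quasilinear. (For standing waves of nearly neutral competitors with unequal diffusivities, a related regime is studied in \cite{CW}.) Consider
\begin{equation}\label{uneq}
\p_tn_i-\mathcal A_in_i=n_iF_i,\qquad F_i=\alpha_i(x,p)\,n-\beta_i(x,p),\qquad i=1,2,
\end{equation}
where $\mathcal A_i=\nabla\cdot(A_i(x)\nabla\,\cdot\,)+V_i(x)\cdot\nabla$ is uniformly elliptic. Assume that all coefficients are in $C_b^\infty$, that $\alpha_i\ge0$, and that $Q:=p\alpha_1+(1-p)\alpha_2\ge B>0$. This includes the model of Section \ref{sec:bio} with different mobilities. After division of the densities by a smooth carrying capacity, it also includes the model of \cite{LVZ}. Set
\[
\lambda=\frac{p\alpha_1}{Q},\qquad h=\frac{p\beta_1+(1-p)\beta_2}{Q},\qquad r=\frac{p(1-p)(\alpha_1\beta_2-\alpha_2\beta_1)}{Q}.
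\]

\begin{theorem}\label{thm4}
Let $p^\init\in C_b^\infty(\R^d;[0,1])$ be independent of $\e$, and let $|n^\init|\le K$. Let $\bar p$ solve
\begin{equation}\label{quasi}
\p_t\bar p=(1-\lambda(x,\bar p))\,\mathcal A_1\bar p+\lambda(x,\bar p)\,\mathcal A_2\bar p+r(x,\bar p),\qquad\bar p(0)=p^\init .
\end{equation}
For every $T>0$ there is $C$ such that, for small $\e$, the solution of \eqref{uneq} satisfies $|p-\bar p|\le C\e$ on $[0,T]\times\R^d$.
\end{theorem}

\begin{proof}
Since $n\le1/\e$, the $F_i$ are bounded above for fixed $\e$, so \eqref{uneq} has a global nonnegative solution. Equation \eqref{quasi} is uniformly parabolic and has the solutions $0$ and $1$. By \cite[Chapter V, Theorem 8.1]{LSU} and Schauder estimates, $\bar p$ exists, takes values in $[0,1]$, and has bounded derivatives of all orders on $[0,T]\times\R^d$. We omit $x$ from the notation. Put $\bar p_1=\bar p$, $\bar p_2=1-\bar p$ and
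\[
\bar n=h(\bar p)+\frac{(\mathcal A_2-\mathcal A_1)\bar p}{Q(\bar p)} .
\]
Then \eqref{quasi} gives $(\p_t-\mathcal A_i)\bar p_i=\bar p_iF_i(\bar n,\bar p)$ for $i=1,2$. Hence $\bar u_i=(1-\e\bar n)\bar p_i$ satisfies $(\p_t-\mathcal A_i)\bar u_i=\bar u_iF_i(\bar n,\bar p)+O(\e)$.

With $u_i=\e n_i$, let $v_1=u_1-\bar u_1$ and $v_2=\bar u_2-u_2$, so that $n-\bar n=(v_2-v_1)/\e$. The map $u\mapsto u_iF_i(\bar n,u_1/(u_1+u_2))$ is homogeneous of degree one, so it is Lipschitz on $\R_+^2$, uniformly in $(t,x)$. Therefore
\begin{align*}
(\p_t-\mathcal A_1)v_1&=\e^{-1}u_1\alpha_1(p)\,(v_2-v_1)+O(|v|+\e),\\
(\p_t-\mathcal A_2)v_2&=\e^{-1}u_2\alpha_2(p)\,(v_1-v_2)+O(|v|+\e).
\end{align*}
The singular coupling is cooperative and vanishes when $v_1=v_2$. The maximum principle for cooperative systems gives, for $y(t)=\max_i\|v_i(t)\|_{L^\infty}$,
\[
y(t)\le y(0)+C\int_0^t(y(s)+\e)\,ds .
\]
As $y(0)\le C\e$, Gronwall's lemma gives $u-\bar u=O(\e)$, and so $p-\bar p=O(\e)$.
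\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

The closed equation for the frequencies is accurate to order $\e$ in the uniform norm, and in general to no higher order. For a bistable front this accuracy lasts for all times, except for a drift of the position at the speed $\e c_1+O(\e^2)$.

Three points are not settled here. When $c_0=0$, our threshold $\e_1$ depends on the width of the initial front. In the \textit{Wolbachia} model, formula \eqref{c1} holds in the whole bistable range, but we have determined its sign only under \eqref{cond}. Finally, for unequal diffusion we have treated only two variants, smooth data, growth rates affine in $n$ and bounded times.

\end{document}
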